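\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Optimal Resource Allocation for Distributed Quantum Workflows in Near-Linear Time on Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum cloud must place the tasks of a workflow on linked processors while balancing waiting time, error, runtime and communication. Sawaika, Parampalli and Buyya formulated this problem and proposed SoftIso, a subgraph search that gives up optimality in order to stop early. We show that optimality and scalability are compatible on random networks, the setting of their evaluation. Our deterministic allocator, RankIso, minimizes their objective exactly on every network. On a random network of $K$ processors with fixed link probability, it places a workflow with a fixed number $n$ of tasks in $O(K\log^n K)$ time, with high probability. This is less than the time needed to read the network, and it is optimal up to the logarithmic factors. The bound holds simultaneously for all costs and queue states, including those chosen after seeing the network. It also survives arbitrary added links and a bounded number of failed links per processor. For identical processors with uniformly random backlogs, the expected waiting term is $O(1/K)$ under RankIso and at least $1/4$ under SoftIso as published. All results are proved analytically, and no simulations are reported.
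\end{abstract}

\section{Introduction}

Present quantum processing units (QPUs) are small, noisy and heavily shared. A large application can be organized as a workflow of circuits that run on different QPUs and exchange information over a network. The provider then has to choose a QPU for each circuit. The most accurate devices may have the longest queues, and the idle ones may not be linked to each other.

Sawaika, Parampalli and Buyya~\cite{spb} combined these concerns in one objective. In simulations on random networks, their SoftIso algorithm improves on earlier methods such as CloudQC~\cite{cloudqc}, by about 40\% in waiting time and 30\% in communication overhead. SoftIso enumerates copies of the workflow graph in the network until a heuristic test stops it. Its answer can be far from optimal, and its search can still cover $\Theta(K^n)$ candidates for $n$ tasks and $K$ QPUs.

Finding \emph{some} copy of a small graph in a dense random network is easy. Finding the \emph{cheapest} copy in a running system is harder, because the costs are not independent of the network. Earlier allocations depended on the links, and they produced the present queues. A useful analysis must therefore hold for all queue states at once. We give such an analysis, and Table~\ref{tab:related} compares it with earlier results. Our contributions are as follows.

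\begin{table*}[t]
\centering
\caption{Related methods and the present result. Times are for a fixed workflow with $n$ tasks and treewidth $\tau$, on a random network of $K$ QPUs with fixed link probability in $(0,1)$.}
\label{tab:related}
\begin{tabular}{llll}
\toprule
Method & Problem addressed & Exact & Dependence on $K$\\
\midrule
SoftIso~\cite{spb} & Full allocation objective & No & $\Theta(K^n)$ candidates on some queue states\\
RandomAware~\cite{spb} & Full allocation objective & No & $O(K)$; may miss all feasible allocations\\
Color coding~\cite{ayz} & Subgraph detection, any network & Yes & $O(K^{\tau+1}\log K)$\\
Matrix products~\cite{vwy} & Vertex-weighted subgraphs, any network & Yes & Exponent grows linearly with $n$\\
Average-case search~\cite{ffh} & Cliques without costs or qubit constraints & Yes & $O(K)$ in expectation\\
RankIso (this paper) & Full allocation objective & Yes & $O(K\log^n K)$ for all costs and queue states\\
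\bottomrule
\end{tabular}
\end{table*}

\begin{enumerate}
\item We give an allocator, RankIso, that returns an optimal allocation whenever a feasible one exists. One run solves the problem for every weight given to waiting time (Theorem~\ref{thm:exact}).
\item We prove that on a random network, with probability at least $1-1/K$, \emph{every} decision takes $O(K\log^n K)$ time for fixed $n$ and link probability (Theorem~\ref{thm:time}). This is our main result. The exponent of $K$ is one for every workflow shape, and it cannot be lowered (Proposition~\ref{prop:lower}).
\item We prove that, for identical QPUs with uniform backlogs, RankIso lowers the expected waiting term of both algorithms of~\cite{spb} by a factor $\Omega(K)$ (Theorem~\ref{thm:wait}). With 20 QPUs and link probability $0.9$, the guaranteed reduction against SoftIso is between 36\% and 59\% for two to five tasks.
\end{enumerate}

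Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:model} gives the model and the algorithm. Section~\ref{sec:eval} proves the bounds on time and cost, and Section~\ref{sec:con} discusses their limits.

\section{Related Work}
\label{sec:related}

Most quantum cloud schedulers use models different from ours. CloudQC~\cite{cloudqc} and the online scheduler of Yang and Gupta~\cite{yg} divide individual circuits among QPUs and use heuristic placement. Qurator~\cite{qurator} schedules hybrid workflows across providers, and QCOEM~\cite{qcoem} applies evolutionary search to task scheduling. Exact branch-and-bound methods exist for the separate problem of static qubit allocation~\cite{kaya}. For the workflow model of~\cite{spb}, we know of no later allocator with an optimality guarantee.

The underlying graph problem is well studied. On arbitrary networks, feasibility alone includes the detection of an $n$-clique. It therefore has no $f(n)K^{o(n)}$ algorithm unless the Exponential Time Hypothesis fails~\cite{chkx}. The general exact methods~\cite{ayz,vwy,bg} have exponents that depend on the pattern, and they read the whole network. The closest average-case result is that of Fountoulakis, Friedrich and Hermelin~\cite{ffh}. In dense random graphs they test disjoint groups of vertices until one is a clique. This finds a copy, but gives no control over its cost.

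Our search borrows two ideas. Its stopping test is that of the threshold algorithm of Fagin, Lotem and Naor~\cite{fln}, which also underlies rank joins~\cite{iae}. Branching on a few best vertices, because they must already contain a solution, is a Ramsey-type argument used for weighted independent sets by Dabrowski et al.~\cite{dlmr}. With direct filtering of candidates, these ideas lead to a bound quadratic in $K$ for our problem.

The step to near-linear time is a cache for sorted common-neighbor queries. We bound its misses, for every query sequence, by the sunflower lemma~\cite{er}. This is related in spirit to the progressive algorithms of Fabia\'nski et al.~\cite{fpst}, which record witnesses of failure and bound their number by a forbidden structure. To our knowledge, the cache bound and the resulting running time are new.

\section{System Model and Problem Formulation}
\label{sec:model}

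We adopt the model of~\cite{spb}. Workflows are placed one at a time, so we omit the workflow index.

\subsection{System Model}

\subsubsection{Quantum workflow}
A workflow is a directed acyclic graph on the tasks $1,\dots,n$. We assume $2\le n\le K$, since the other cases are trivial. Let $H$ be the underlying undirected graph and $\delta_j$ the degree of task $j$ in $H$. For a set $U$ of tasks, $e(U)$ is the number of edges inside $U$. Define
\[
\Delta=\max\{1,\max_j\delta_j\},\quad
d=\max\Big\{1,\max_{|U|\ge2}\frac{e(U)}{|U|-1}\Big\}.
\]
Then $\Delta\le n-1$ and $d\le n/2$, and $d=1$ for trees.

\subsubsection{Quantum nodes}
The network is a simple undirected graph $G$ on $K$ QPUs. QPU $k$ next becomes available at time $a_k$. It is \emph{eligible} for task $j$ if it has enough qubits for that task.

\subsection{Problem Definition}

An \emph{embedding} is an injective map $\varphi$ from tasks to QPUs that sends every edge of $H$ to a link. An \emph{allocation} is an embedding that puts every task on an eligible QPU. Its \emph{waiting term} is $A(\varphi)=\max_j a_{\varphi(j)}$. The goal is an allocation that minimizes
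\begin{equation}
\zeta A(\varphi)+(1-\zeta)\,C(\varphi),
\label{eq:obj}
\end{equation}
where $\zeta\in[0,1]$ and $C$ is the system cost defined next.

\subsection{System Cost Metrics}

Running task $j$ on QPU $k$ has an error $\mathcal E(j,k)$, a runtime $\mathcal R(j,k)$ and a communication cost $\mathcal N(j,k)$, the sum of a quantum and a classical part. We use only that these are nonnegative and computable in constant time. As in~\cite{spb}, a dependency is charged the average of the communication costs at its two ends. With nonnegative weights $\alpha,\beta,\gamma$,
\begin{multline*}
C(\varphi)=\sum_j\big[\alpha\mathcal E(j,\varphi(j))+\beta\mathcal R(j,\varphi(j))\big]\\
+\gamma\sum_{\{i,j\}\in E(H)}\frac{\mathcal N(i,\varphi(i))+\mathcal N(j,\varphi(j))}{2}.
\end{multline*}
Task $j$ occurs in $\delta_j$ terms of the last sum. Hence $C(\varphi)=\sum_j c_j(\varphi(j))$, where
\begin{equation}
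c_j(k)=\alpha\mathcal E(j,k)+\beta\mathcal R(j,k)+\tfrac12\gamma\,\delta_j\,\mathcal N(j,k).
\label{eq:sep}
\end{equation}
The \emph{order of task $j$} sorts QPUs by increasing $c_j$, with ties broken by index. Theorems~\ref{thm:exact} and~\ref{thm:time} hold for arbitrary values $c_j(k)$ and arbitrary eligibility rules.

\subsection{Key Assumptions}
\begin{enumerate}
\item All links are of the same kind, as in~\cite{spb}. This is what makes~\eqref{eq:sep} possible.
\item Any normalization of the metrics uses the same scale factors for all candidates of one decision.
\item The resource manager stores the adjacency matrix of $G$. A link test, or an arithmetic operation on costs, takes constant time.
\end{enumerate}

\subsection{Proposed Algorithm}

RankIso has two positive integer parameters, a depth $R$ and a window size $w\ge\ell$, where $\ell=R+n$. They affect only its running time.

\subsubsection{Search}
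Renumber the QPUs so that $a_1\le\dots\le a_K$. The \emph{anchor} of an allocation is the largest index it uses. All allocations with anchor $t$ have waiting term $a_t$, so it suffices to minimize $C$ for each anchor.

Fix $t$. Let $\psi$ be an allocation of some of the tasks that has anchor $t$, and let $C(\psi)$ be the sum of the costs $c_j(\psi(j))$ of those tasks. A \emph{completion} of $\psi$ is an allocation of all tasks that extends $\psi$ and has anchor $t$. For an unplaced task $j$, let $S_j$ be the set of QPUs that hold its placed neighbors in $H$. The \emph{candidate list} $L_j$ consists of the unused QPUs $k<t$ that are eligible for $j$ and linked to all of $S_j$, in the order of task $j$.

Algorithm~\ref{alg:main} walks down all candidate lists in step. It writes $\bot$ for ``no allocation'', with $C(\bot)=\infty$.

\begin{algorithm}[t]
\caption{RankIso}\label{alg:main}
\SetKwFunction{Complete}{Complete}
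\SetKwProg{Fn}{Function}{}{}
sort the QPUs by $a_k$ and store all lists $\Lambda_{j,B}(\emptyset)$\;
\For{$t=1,\dots,K$}{
 $\varphi_t\gets$ a result of least $C$ among \Complete{$\{j\mapsto t\},t$}, over the tasks $j$ for which $t$ is eligible ($\bot$ if none)\;
}
\Return a $\varphi_t\ne\bot$ that minimizes~\eqref{eq:obj}, or $\bot$ if none\;
\Fn{\Complete{$\psi,t$}}{
 $U\gets$ the tasks not placed by $\psi$\;
 \lIf{$U=\emptyset$}{\Return $\psi$}
 $best\gets\bot$\;
 \For{$i=1,2,\dots$}{
  \lIf{$|L_j|<i$ for some $j\in U$}{\Return $best$}
  \For{$j\in U$}{
   $\varphi\gets$ \Complete{$\psi\cup\{j\mapsto L_j[i]\},t$}\;
   \lIf{$C(\varphi)<C(best)$}{$best\gets\varphi$}
  }
  \lIf{$C(best)\le C(\psi)+\sum_{j\in U}c_j(L_j[i])$}{\Return $best$}
 }
}
\end{algorithm}

\subsubsection{Candidate cache}
Building every candidate list in full would cost order $K^2$ over the $K$ anchors. Instead, each call obtains only the first $R$ entries of its lists.

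A \emph{block} is an interval $\{(m-1)2^h+1,\dots,m2^h\}$ contained in $\{1,\dots,K\}$. For a task $j$, a block $B$ and a set $X$ of QPUs, let $\Lambda_{j,B}(X)$ list the members of $B$ that are eligible for $j$ and linked to all of $X$, in the order of task $j$. Each pair $(j,B)$ has a cache of such lists, which initially holds only $\Lambda_{j,B}(\emptyset)$. All anchors of one decision share these caches.

\begin{algorithm}[t]
\caption{Lookup$(j,B,S)$}\label{alg:lookup}
\For{each $X\subseteq S$ such that $\Lambda_{j,B}(X)$ is stored}{
 $Y\gets$ those of the first $w$ entries of $\Lambda_{j,B}(X)$ that are linked to all of $S$\;
 \If{$|Y|\ge\ell$ or $|\Lambda_{j,B}(X)|\le w$}{\Return the first $\ell$ entries of $Y$\;}
}
\tcp{a miss}
compute and store $\Lambda_{j,B}(X)$ for every $X\subseteq S$\;
\Return the first $\ell$ entries of $\Lambda_{j,B}(S)$\;
\end{algorithm}

Algorithm~\ref{alg:lookup} returns the first $\ell$ entries of $\Lambda_{j,B}(S)$, or the whole list if it is shorter. It is correct because $\Lambda_{j,B}(S)$ is a sublist of $\Lambda_{j,B}(X)$ whenever $X\subseteq S$.

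The binary expansion of $t-1$ splits $\{1,\dots,t-1\}$ into $O(\log K)$ blocks. To obtain the start of $L_j$, we call Lookup$(j,B,S_j)$ on each of them, merge the answers and remove the used QPUs. At most $n$ QPUs are used and $\ell=R+n$, so the first $R$ entries are correct. A call that goes beyond round $R$ builds its full lists directly.

\begin{theorem}
\label{thm:exact}
On every input, RankIso returns an allocation that minimizes~\eqref{eq:obj}, or correctly reports that none exists. In the first case, $\varphi_1,\dots,\varphi_K$ include an optimum for every $\zeta\in[0,1]$.
\end{theorem}

\begin{proof}
We show by induction on $|U|$ that \texttt{Complete} returns a completion of least $C$, or $\bot$ if there is none. This is clear for $U=\emptyset$. Otherwise, every completion places each $j\in U$ somewhere in $L_j$. By induction, after round $i$ the value $best$ is a cheapest completion among those that place some task at position at most $i$ of its list.

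If the call returns because $|L_j|<i$, then every completion places $j$ at position at most $i-1$ and has been considered. If it returns by the cost test, then every completion not yet considered places all tasks of $U$ after position $i$. Such a completion costs at least $C(\psi)+\sum_{j\in U}c_j(L_j[i])\ge C(best)$. The lists are finite, so one of the two cases occurs.

Thus $\varphi_t$ minimizes $C$ among the allocations with anchor $t$. These all have the same waiting term, and $\varphi_t$ does not depend on $\zeta$.
\end{proof}

\section{Performance Evaluation}
\label{sec:eval}

We evaluate decision time, completion and cost analytically.

\subsection{Analytical Setup}

\subsubsection{Networks}
Fix $p\in(0,1]$ and an integer $b\ge0$. Let $G_0\sim G(K,p)$, so that each pair of QPUs is linked independently with probability $p$. Here $p$ plays the role of the link probability $\varrho$ used to generate topologies in~\cite{spb}.

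A \emph{$b$-perturbation} of $G_0$ is obtained by deleting a set $F$ of links, at most $b$ of them at each QPU, and adding any other links. These changes may be adversarial and may differ between decisions. With $b=0$, the model includes $G_0$ itself. By the usual coupling, it also includes every network with independent links whose probabilities are all at least $p$.

\subsubsection{Parameters}
For a workflow $H$, set
\begin{equation}
\begin{aligned}
r&=\lceil 4n^3p^{-d}\ln K\rceil, & R&=(b+1)nr,\\
s&=\lceil 32p^{-\Delta}\ln K\rceil, & v&=\lceil 2\ell p^{-\Delta}\rceil,\quad w=2v.
\end{aligned}
\label{eq:par}
\end{equation}
Since $K\ge2$, we have $s\le34p^{-\Delta}\ln K$. Also $v\ge8(b+1)n^4p^{-\Delta}\ln K$ and $8n^4\ge34\Delta$. Therefore
\begin{equation}
(b+1)\Delta s\le v.
\label{eq:sv}
\end{equation}

\subsubsection{Tools}
We use three classical results.

\emph{Chernoff's bound}~\cite[Thm.~2.1]{jlr}. A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

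\emph{Janson's inequality}~\cite[Thm.~2.14]{jlr}. Consider a family of nonempty sets of potential links. Let $\mu$ be the expected number of these sets that are present in $G_0$. Let $\Gamma$ be the sum of $\Pr[\text{both are present}]$ over all ordered pairs of intersecting sets, including equal ones. Then no set is present with probability at most $\exp(-\mu^2/(2\Gamma))$.

\emph{The sunflower lemma}~\cite{er}. Among more than $h!\,s^h$ distinct sets of size $h$, there are $s+1$ whose pairwise intersections all equal one set, called the core.

\subsection{Results and Discussion}

\subsubsection{Trend Analysis}
Our main result bounds the growth of the decision time with the size of the network.

\begin{theorem}
\label{thm:time}
With probability at least $1-1/K$, the network $G_0$ has the following property. For every $b$-perturbation $G$ of $G_0$, every workflow, and all costs, eligibility rules and availability times, RankIso with the parameters~\eqref{eq:par} runs in time
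\[
n^{O(n)}\,(b+1)^{n-1}\,p^{-\kappa}\;K\log^nK,
\]
where $\kappa=\max\{d(n-1)+\Delta,\ \Delta^2\}\le n^2$.
\end{theorem}

The property concerns $G_0$ alone. When it holds, it covers every decision of an arbitrarily long workload. We first establish two facts about the network that do not mention costs. One will bound the search, and the other the cache misses.

\begin{lemma}
\label{lem:net}
With probability at least $1-1/K$, the following hold for every workflow $H$ and every $b$-perturbation $G$ of $G_0$.
\begin{enumerate}
\item[(P1)] For any sets $Y_1,\dots,Y_n$ of $R$ QPUs each, some embedding of $H$ in $G$ maps each task $j$ into $Y_j$.
\item[(P2)] For any set $W$ of $w$ QPUs and any pairwise disjoint nonempty sets $P_1,\dots,P_s$ of at most $\Delta$ QPUs each, some $P_i$ has at least $\ell$ common neighbors in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $H$. We treat the two properties in turn and then take a union bound over $H$.

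\emph{Property (P1).} Fix disjoint sets $V_1,\dots,V_n$ of size $r$. We bound the probability that no embedding in $G_0$ maps each $j$ into $V_j$. Let $m$ be the number of edges of $H$. If $m=0$, this probability is zero.

Otherwise, apply Janson's inequality to the link sets required by the $r^n$ maps, so that $\mu=r^np^m$. Two maps that agree exactly on a task set $U$ share $e(U)$ links. There are at most $r^{2n-|U|}$ such ordered pairs. Put $x=p^{-d}/r$, and note that $nx\le1/2$. Using $e(U)\le d(|U|-1)$, and $\binom nu\le n^u/2$ for $u\ge2$, we get
\[
\frac{\Gamma}{\mu^2}\le\sum_{U:\,e(U)\ge1}\frac{p^{-e(U)}}{r^{|U|}}
\le\frac1r\sum_{u=2}^n\binom nu x^{u-1}\le\frac{n^2x}{r}.
\]
The failure probability is therefore at most
\[
\exp\big(-r^2p^d/(2n^2)\big)\le K^{-2nr}.
\]
There are at most $K^{nr}$ choices of $V_1,\dots,V_n$. So all of them admit an embedding, except with probability $K^{-nr}$.

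Now let $G$, with deleted links $F$, and the sets $Y_j$ be given. Pick $r$ QPUs from each $Y_j$, one at a time. After each pick, discard that QPU and its $F$-neighbors from all the sets. At most $(nr-1)(b+1)<R$ QPUs are discarded before the last pick, so the process succeeds. It gives disjoint sets $V_j\subseteq Y_j$ with no link of $F$ between them. Their embedding in $G_0$ is thus an embedding in $G$.

\emph{Property (P2).} Fix $P_1,\dots,P_s$ and a set $W'$ of $v$ QPUs disjoint from them. In $G_0$, the number of common neighbors of $P_i$ in $W'$ is binomial with mean at least $vp^\Delta\ge2\ell$. These $s$ numbers depend on disjoint sets of pairs, so they are independent. By Chernoff's bound, all of them are below $\ell$ with probability at most
\[
\exp(-svp^\Delta/8)\le K^{-4v}.
\]
By~\eqref{eq:sv}, there are at most $K^{v+\Delta s}\le K^{2v}$ choices of the sets. So no choice fails, except with probability $K^{-2v}$.

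Given $G$, $W$ and the sets $P_i$, remove from $W$ the members of the $P_i$ and their $F$-neighbors. By~\eqref{eq:sv}, at least $v$ QPUs remain. Take $v$ of them as $W'$. Every link of $G_0$ between $W'$ and a set $P_i$ is present in $G$, which gives (P2).

\emph{All workflows.} We have $v\ge nr\ge2n^4$, so the failure probability for one $H$ is at most $2K^{-2n^4}$. There are $2^{n(n-1)/2}\le K^{n^2}/2$ graphs on $n$ tasks. The total failure probability is at most $\sum_{n\ge2}K^{n^2-2n^4}\le1/K$.
\end{proof}

\begin{lemma}
\label{lem:calls}
Under (P1), no call of \texttt{Complete} goes beyond round $R$, and there are at most $3K\,n!\,R^{n-2}$ calls.
\end{lemma}

\begin{proof}
If some candidate list has fewer than $R$ entries, the call returns by round $R$. Otherwise, apply (P1) with $Y_j$ equal to the first $R$ entries of $L_j$ for $j\in U$, and with arbitrary sets for the other tasks. The restriction of this embedding to $U$, together with $\psi$, is a completion. It is considered by the end of round $R$, and it costs at most $C(\psi)+\sum_{j\in U}c_j(L_j[R])$. Hence the cost test succeeds by that round.

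There are at most $nK$ initial calls, each with $|U|=n-1$. A call with $|U|=u\ge2$ makes at most $uR$ recursive calls. The number of calls with $|U|=1$ is therefore at most
\[
M=nK\prod_{u=2}^{n-1}uR=K\,n!\,R^{n-2}.
\]
The bounds on successive levels grow by a factor of at least two, so at most $2M$ calls have $|U|\ge1$. A call with $|U|=1$ returns in its first round. Thus at most $M$ calls have $U=\emptyset$.
\end{proof}

The costs may be such that a query finds no suitable QPU near the top of a list. The next lemma shows that this rarely forces a full scan, however the lists are ordered.

\begin{lemma}
\label{lem:miss}
Under (P2), any sequence of lookups with $|S|\le\Delta$ causes at most $2\,\Delta!\,s^\Delta$ misses in the cache of a pair $(j,B)$.
\end{lemma}

\begin{proof}
A lookup whose own list is stored does not miss, because $w\ge\ell$. So the sets that cause misses are distinct and nonempty. Suppose more than $h!\,s^h$ of them have size $h$. The sunflower lemma gives $s+1$ of them with a common core $X$. Call them $T_0,T_1,\dots,T_s$, in the order in which they missed. The sets $P_i=T_i\setminus X$ are nonempty and pairwise disjoint.

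The miss on $T_0$ stores $\Lambda_{j,B}(X)$, since $X\subseteq T_0$. Each later set $T_i$ was tested against this list and still missed. Hence the list has more than $w$ entries. Moreover, the set $W$ of its first $w$ entries contains fewer than $\ell$ common neighbors of $T_i$. Every member of $W$ is linked to all of $X$, so $W$ contains fewer than $\ell$ common neighbors of $P_i$. This holds for $i=1,\dots,s$, which contradicts (P2).

The number of misses is thus at most $\sum_{h=1}^{\Delta}h!\,s^h\le2\,\Delta!\,s^\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Assume the event of Lemma~\ref{lem:net}. Blocks of equal size are disjoint, so all block sizes sum to $O(K\log K)$. Sorting the QPUs and building the initial lists by merging takes $O(nK\log K)$ time.

Keep each cache as a balanced search tree keyed by $X$. An access costs $O(\Delta^2\log K)$, which is $O(\Delta w)$. Apart from its miss, a lookup therefore costs $O(2^\Delta\Delta w)$.

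By Lemma~\ref{lem:calls}, no call needs a full candidate list. Each call makes $O(n\log K)$ lookups. Merging their answers and removing used QPUs costs $O(n^2\ell\log K)$. The rounds of the call cost $O(n^2R)$, excluding recursion. So all work other than misses takes
\[
n^{O(n)}\,K\,R^{n-2}\,w\log K.
\]
By~\eqref{eq:par}, $R=O((b+1)n^4p^{-d}\log K)$ and $w=O(Rp^{-\Delta})$. This work is thus at most
\[
n^{O(n)}(b+1)^{n-1}p^{-d(n-1)-\Delta}\,K\log^nK.
\]

A miss in block $B$ filters $\Lambda_{j,B}(\emptyset)$ at most $2^\Delta$ times, at a cost of $O(2^\Delta\Delta|B|)$. By Lemma~\ref{lem:miss}, all misses together cost
\[
O\big(n\,\Delta!\,s^\Delta\,2^\Delta\Delta\,K\log K\big)
\le n^{O(n)}p^{-\Delta^2}K\log^{\Delta+1}K.
\]
Since $\Delta+1\le n$, the time bound follows. The inequality $\kappa\le n^2$ follows from $d\le n/2$ and $\Delta\le n-1$.
\end{proof}

For fixed $n$, the time remains $K^{1+o(1)}$ whenever $1/p$ and $b+1$ are $K^{o(1)}$. Such networks have $K^{2-o(1)}$ links, so RankIso certifies optimality after inspecting a vanishing fraction of them.

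\subsubsection{Algorithm Comparisons}
The linear factor in Theorem~\ref{thm:time} is necessary on the same networks.

\begin{proposition}
\label{prop:lower}
Let $G$ satisfy (P1) for $H$, and let $\zeta>0$. Every deterministic exact allocator reads at least $(K-R)/n-1$ availability times on some input, even if it knows $G$ in advance.
\end{proposition}

\begin{proof}
While $R$ unused QPUs remain, (P1) finds a copy of $H$ among them. So $G$ has more than $(K-R)/n$ disjoint copies. Take identical eligible QPUs, all with $a_k=1$. An allocator that reads fewer values than stated leaves two copies unread. At least one of them is not the set of QPUs it returns. Set $a_k=0$ on that copy. The output is unchanged and has $A=1$, while the optimum has $A=0$ and the same $C$.
\end{proof}

We compare with the pseudocode printed in~\cite{spb}, using the thresholds given there. SoftIso visits embeddings in an order determined by the two graphs, and keeps the best one. It tests for stopping only at a candidate that improves on the best so far. It stops there if its counter has reached $10^n$, or if both of the following hold:
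\begin{itemize}
\item the cost is more than $0.1$ below the largest cost seen;
\item the cost differs by more than $0.03$ from a variable $prevcost$, which the pseudocode leaves at $0$.
\end{itemize}
RandomAware returns the best feasible result of at most $n+1$ random trials, drawn without regard to the queues.

If the QPUs are identical, eligible and idle, no candidate improves on the first. SoftIso then visits every candidate. For fixed $n$ and $0<p<1$, there are $\Theta(K^n)$ of them in expectation, against $O(K\log^nK)$ steps for RankIso.

Feasibility does not depend on the queues. By Theorem~\ref{thm:exact}, RankIso therefore places every workflow that any allocator can place under these constraints. Its completion percentage is the highest possible on every workload and every network.

\subsubsection{Costs Analysis}
From the same state, no allocator attains a lower value of~\eqref{eq:obj} than RankIso. We now show that the gain is large on typical states of a simple queue model.

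\begin{theorem}
\label{thm:wait}
Let $G\sim G(K,p)$ have identical QPUs, eligible for all tasks. Let the $a_k$ be uniform on $[0,1]$, independent of each other and of $G$. Take $\zeta=1/2$, and count a failure to allocate as $A=1$. Write $\nu=n/(n+1)$, and let $\delta_j^-$ be the in-degree of task $j$. Then
\begin{align*}
\Ex A_{\mathrm{RankIso}}&\le\frac1{K+1}\sum_{j=1}^np^{-\delta_j^-},\\
\Ex A_{\mathrm{SoftIso}}&\ge\nu(\nu-0.2)-0.06\ \ge\ \tfrac14,\\
\Ex A_{\mathrm{RandomAware}}&\ge\nu\,(n+1)^{-1/n}.
\end{align*}
\end{theorem}

\begin{proof}
All allocations have the same $C$. The objective is thus $A/2$ plus a nonnegative constant.

\emph{RankIso.} By Theorem~\ref{thm:exact}, it suffices to construct one good allocation. Take the tasks in topological order, and scan the QPUs once in increasing order of $a_k$. Give the current task to the next QPU that is linked to the QPUs of all its immediate predecessors. If the QPUs run out, continue with fictitious ones that have independent links.

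Each test examines new pairs. The number $T$ of scanned QPUs is therefore a sum of geometric variables with means $p^{-\delta_j^-}$. It is independent of the sorted values of the $a_k$, and the $i$th smallest of those has mean $i/(K+1)$. If $T\le K$, the optimal $A$ is at most the $T$th smallest value. If $T>K$, then $A\le1\le T/(K+1)$. Hence $\Ex A\le\Ex T/(K+1)$.

\emph{SoftIso.} Fix $G$, and with it the order of the candidates. If there is no candidate, then $A=1$. Otherwise let $y$ be the waiting term of the first candidate, so that $\Ex y=\nu$. Put $\theta=\max\{y-0.2,0\}$ and $Z=\{k:a_k<\theta\}$. Condition on $y$, on the QPU that attains it, and on $Z$. The values $a_k$ with $k\in Z$ are then independent and uniform on $[0,\theta)$.

If no candidate lies inside $Z$, the output has $A\ge\theta$. Otherwise let $\varphi^*$ be the first candidate inside $Z$, and put $Y=A(\varphi^*)$. The conditioning determines $\varphi^*$, so $Y$ has conditional mean $\nu\theta$. Every earlier candidate has $A\ge\theta>Y$.

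If SoftIso reaches $\varphi^*$, that candidate improves on the best so far. Its cost is below that of the first candidate by $(y-Y)/2>0.1$. If also $Y>0.06$, its cost exceeds $0.03$ and SoftIso stops. So the output has $A\ge Y$ whenever $Y>0.06$, and $A\ge Y-0.06$ always.

In both cases, the conditional mean of $A$ is at least $\nu\theta-0.06$. Now use $\Ex\theta\ge\nu-0.2$ and $\nu\ge2/3$.

\emph{RandomAware.} A feasible trial uses $n$ distinct QPUs, chosen independently of the $a_k$. Thus $\Pr[A<z]\le(n+1)z^n$ for $z\in[0,1]$. With $z_0=(n+1)^{-1/n}$,
\[
\Ex A\ge\int_0^{z_0}\big(1-(n+1)z^n\big)\,dz=\nu z_0.\qedhere
\]
\end{proof}

For fixed $n$ and $p$, the ratio of expected waiting terms is therefore $\Omega(K)$ against both algorithms. This ratio persists if $prevcost$ is instead updated to the cost of the previous candidate. In that case SoftIso stops at or before $\varphi^*$ whenever $Y<\theta-0.06$. This again bounds $\Ex A$ below by a positive constant that depends only on $n$.

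Table~\ref{tab:bounds} evaluates Theorem~\ref{thm:wait} for the larger network setting of~\cite{spb}, using $\delta_j^-\le j-1$ in topological order. The entries hold for every workflow shape. They concern one decision in the queue model of the theorem, so they are not directly comparable with the simulated percentages in~\cite{spb}. For connected workflows in the smaller setting there ($K=10$, $p=0.3$), these bounds are too weak to show a gap.

\begin{table}[t]
\centering
\caption{Proved bounds on the expected waiting term for $K=20$ and $p=0.9$. The last column is the reduction against SoftIso.}
\label{tab:bounds}
\begin{tabular}{ccccc}
\toprule
Tasks & RankIso & SoftIso & RandomAware & Reduction\\
\midrule
2 & $\le0.101$ & $\ge0.251$ & $\ge0.384$ & $\ge59\%$\\
3 & $\le0.160$ & $\ge0.352$ & $\ge0.472$ & $\ge54\%$\\
4 & $\le0.225$ & $\ge0.420$ & $\ge0.534$ & $\ge46\%$\\
5 & $\le0.298$ & $\ge0.467$ & $\ge0.582$ & $\ge36\%$\\
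\bottomrule
\end{tabular}
\end{table}

\section{Conclusions and Future Work}
\label{sec:con}

RankIso solves the workflow allocation problem of~\cite{spb} exactly. For fixed workflow size and link probability, its decision time on a random network is linear in the number of QPUs up to logarithmic factors, whatever the queue state. The same guarantee holds after links are added or a bounded number fail at each QPU.

The results have three limits. First, the constants in Theorem~\ref{thm:time} are large. At 10 or 20 QPUs the depth $R$ exceeds $K$, so the theorem says nothing useful about speed there, although Theorems~\ref{thm:exact} and~\ref{thm:wait} still apply. We have not implemented the algorithm. Second, the near-linear bound does not cover sparse networks or link-dependent costs. Third, the objective~\eqref{eq:obj} concerns one workflow at a time, and minimizing it at each step need not minimize the total waiting time of a workload. Since Theorem~\ref{thm:time} allows arbitrary history-dependent costs, a natural next step is to use RankIso inside a scheduler that prices congestion over time.

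\end{document}
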